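\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Dyson's instability criterion for perturbation series\\ and Feynman integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the converse of the Kato--Rellich theorem for ground states of Schr\"odinger operators and other Markovian Hamiltonians: for a potential with finite moments, the Rayleigh--Schr\"odinger series converges if and only if the potential is relatively form bounded. This follows from universal two-sided bounds on the growth of the coefficients. In real time we show that, for potentials bounded below, the unitary propagator can be analytic in the coupling constant only if the potential is form bounded by the harmonic oscillator. In particular the convergent Dyson series known for exponential potentials does not represent the unitary propagator.
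\end{abstract}

\tableofcontents

\section{INTRODUCTION}

Most calculations with Feynman integrals proceed by expanding in the coupling constant $g$ of a Hamiltonian $H_0+gV$. The general convergence theorem for such expansions is due to Rellich and Kato \cite{Ka76}. An isolated simple eigenvalue is analytic at $g=0$ if $V$ is form bounded relative to $H_0$, that is, if $H_0+gV$ stays bounded below for small $g$ of either sign.

Dyson \cite{Dy52} argued that this stability is also necessary for convergence. His argument has become the standard heuristic, but it is not a proof. As Simon points out \cite[Sect.~3]{Si17}, it does not exclude a series which converges to a wrong value, and for Hamiltonians quadratic in $g$ such series do occur \cite{HeSi78}. Divergence has therefore been established model by model. We mention Jaffe \cite{Ja65} for boson fields in two dimensions, Bender and Wu \cite{BeWu69} and Simon \cite{Si70} for the anharmonic oscillator, and the finer asymptotics of \cite{HaSi80,Sp80,Br83}. These works use special features of the interaction, such as the signs of Feynman graphs, scaling or analyticity. We know of no earlier necessary condition for general potentials.

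In real time even the heuristic has been in doubt. Kuna, Streit and Westerkamp \cite{KSW98} constructed Feynman integrands, as white noise distributions, for exponentially growing potentials far outside the Kato--Rellich class; see also \cite{ABH96,FOS05,Ha13}. Their kernel solves the Schr\"odinger equation and is entire in $g$, even when the Hamiltonian loses semiboundedness and essential self-adjointness for $g<0$. However, a pointwise solution need not be the kernel of the unitary group. For the polynomial potentials of Doss \cite{Do80}, Grothaus and Riemann \cite{GrRi15} observed that the two differ, as a consequence of a theorem of Yajima \cite{Ya96}. So the question remains how far beyond the Kato--Rellich class a convergent perturbation theory can reach.

For ground states we prove that it reaches no further at all. Let $H_0$ be a Schr\"odinger operator with an isolated ground state, and let $V$ be any real potential with finite moments of all orders in that state. Then \emph{the Rayleigh--Schr\"odinger series converges if and only if $V$ is relatively form bounded} (Theorem \ref{ThKR}). No sign, smoothness or homogeneity of $V$ is assumed, and the result holds for boson fields as well. It follows from a quantitative statement (Theorem \ref{ThGrowth}): the coefficients of the series and the moments of $\int_0^tV(X_s)\,\dd s$, where $X$ is the ground state process, control each other at every order with universal constants. We set up the framework in Section \ref{SeMarkov} and prove these theorems in Section \ref{SeGround}.

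In Section \ref{SeProp} we turn to real time, for potentials bounded below. If the unitary propagator is analytic at $g=0$ for a set of times of positive measure, then $V$ is form bounded by the harmonic oscillator (Theorem \ref{ThReal}). We also show that exponential growth is the least growth at which estimates like those of \cite{KSW98} can hold without this bound (Theorem \ref{ThGap}). In Section \ref{SeExp} we return to exponential potentials, including the Morse potential, and find that the entire kernel of \cite{KSW98} differs from the unitary propagator for almost all times and couplings.

Several ingredients are borrowed. We use Wigner's $2n+1$ rule \cite{Lo65}, and first return operators, which are a familiar tool for Feynman--Kac eigenvalues and for thermodynamic pressure \cite{KoMe03,Sa06}. In real time we use Bernstein's method for separately analytic functions \cite{Si69} and a computation of Cabr\'e and Martel \cite{CaMa99}. The main new step is to stop a formal power series of martingales on the set where the formal eigenvector is under control. There the cancellations in the Rayleigh--Schr\"odinger series become harmless, and a positivity argument in the spirit of Pringsheim's theorem applies.

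\section{MARKOVIAN HAMILTONIANS}\label{SeMarkov}

This section fixes the class of unperturbed operators and collects what we need about their path space.

\begin{definition}\label{DeMarkov}
Let $\mu$ be a probability measure on a standard Borel space. A self-adjoint operator $L\ge0$ in $L^2(\mu)$ is a \emph{Markovian Hamiltonian} if $P_t:=e^{-tL}$ preserves positivity, $L1=0$, and $L\ge1$ on the orthogonal complement of the constants.
\end{definition}

The last condition asks for a spectral gap and fixes the unit of energy. A constant is called \emph{universal} if it is a pure number. In Section \ref{SeGround} the letter $C$ denotes universal constants, which may change from line to line.

\begin{example}\label{ExSchr}
Let $H_0=-\frac12\triangle+W$ on $\R^d$, with $W_-$ in the Kato class and $W_+$ locally in the Kato class. Suppose that the bottom $E_0$ of the spectrum is separated from the rest by a distance $\gamma>0$. Then $E_0$ is a simple eigenvalue, with a continuous and strictly positive normalized eigenfunction $\Omega$ \cite{Si82}. The operator $L=\gamma^{-1}\Omega^{-1}(H_0-E_0)\Omega$ is Markovian in $L^2(\Omega^2\dd x)$, and $H_0+gV$ corresponds to $L+(g/\gamma)V$.
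\end{example}

\begin{example}\label{ExGauss}
A free boson Hamiltonian $\dd\Gamma(\omega)$ with $\omega\ge1$ is Markovian in the Schr\"odinger representation, where $\mu$ is Gaussian. Harmonic oscillators are the case of finitely many modes.
\end{example}

We write $\|\cdot\|_p$ for $L^p$ norms and $\|\cdot\|$ for $\|\cdot\|_2$. Let $L^{\infty-}$ be the intersection of the spaces $L^p(\mu)$, $p<\infty$. For $f$ in the form domain $\mathcal D=D(L^{1/2})$ we put
\[
\cE(f):=\|L^{1/2}f\|^2,\qquad \|f\|_{\cE}^2:=\cE(f)+\|f\|^2 .
\]
Truncating a real $f\in\mathcal D$ at the levels $\pm N$ does not increase $\|f\|_\cE$, and the bounded functions in $\mathcal D$ are a form core \cite[Sect.~1.4]{FOT11}.

Let $\Pi$ be the projection onto the constants. The operator $P_t-\Pi$ has norm at most $e^{-t}$ on $L^2$ and at most $2$ on $L^\infty$. By interpolation its norm on $L^p$, $p\ge2$, is at most $2e^{-2t/p}$. Hence the reduced resolvent $\int_0^\infty(P_t-\Pi)\,\dd t$ maps $L^{\infty-}$ into $L^{\infty-}\cap D(L)$.

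By Kolmogorov's theorem there is a stationary reversible Markov process $(X_t)$ with one-point law $\mu$ and semigroup $P_t$. For $f\in L^{\infty-}$ the map $t\mapsto f(X_t)$ is continuous in $L^2$, and so in every $L^p$, $p<\infty$. Time integrals along the process are Riemann integrals in these spaces. We shall only use stopping times with countably many values, so no regularity of the paths is needed.

\begin{lemma}\label{LeHit}
Let $\mu(B^c)\le1/60$, and let $J$ be multiplication by the indicator of $B^c$. Then $\|JP_1J\|\le q:=0.385$. For $t\ge0$ the variable
\[
\sigma_t:=\min\{j\in\N_0:X_{t+j}\in B\}
\]
satisfies $\mathbb P(\sigma_t\ge j)\le2^{-j}$.
\end{lemma}

\begin{proof}
We have $\|JP_1J\|\le\|J\Pi J\|+\|P_1-\Pi\|\le1/60+1/e<q$. For $j\ge1$ the probability equals $\langle J1,(JP_1J)^{j-1}J1\rangle\le q^{j-1}/60$.
\end{proof}

\section{THE GROUND STATE ENERGY}\label{SeGround}

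\subsection{The interactions}

\begin{definition}\label{DeV}
An \emph{interaction} is a real function $V\in L^{\infty-}$. Its \emph{Rayleigh--Schr\"odinger series} are the formal power series $E(g)=\sum_{k\ge1}E_kg^k$ and $u(g)=\sum_{k\ge0}u_kg^k$ determined by
\begin{equation}\label{EqEigen}
(L+gV)u(g)=E(g)u(g),\qquad u_0=1,\qquad \langle1,u_k\rangle=0\quad(k\ge1).
\end{equation}
\end{definition}

Explicitly,
\begin{equation}\label{EqRec}
E_k=\langle1,Vu_{k-1}\rangle,\qquad Lu_k=-Vu_{k-1}+\sum_{j=1}^kE_ju_{k-j}.
\end{equation}
By Section \ref{SeMarkov} this recursion has a unique solution, and $u_k\in L^{\infty-}\cap D(L)$ is real. Thus the moment condition on $V$ guarantees that all coefficients exist. We put $A_t:=\int_0^tV(X_s)\,\dd s$ and compare three quantities:
\[
b_n:=\max_{1\le k\le n}|E_k|^{1/k},\qquad
a_n:=\sup_{t\ge0}\ \max_{1\le k\le n}\frac{\|A_t\|_k}{k+t},\qquad
\kappa:=\sup_f\frac{\left|\int Vf^2\,\dd\mu\right|}{\|f\|_\cE^2}.
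\]
The last supremum runs over bounded real $f\in\mathcal D$, $f\neq0$. We call $V$ \emph{relatively form bounded} if $\kappa<\infty$. Equivalently, for some $g>0$ both forms $L\pm gV$ are bounded below on the bounded functions in $\mathcal D$. All three quantities are homogeneous of degree one in $V$.

\subsection{The growth of the coefficients}

\begin{theorem}\label{ThGrowth}
There is a universal constant $C$ such that, for every Markovian Hamiltonian, every interaction and every even $n\ge2$,
\[
a_n\le C\,b_{2n}\qquad\text{and}\qquad b_n\le C\,a_{2n}.
\]
\end{theorem}

We need three preparations. The first shows that the energy series controls the eigenvector series. Here it is essential that $g$ enters linearly.

\begin{proposition}\label{PrWigner}
If $b_{2n}\le1$, then $\|u_k\|\le2^{k-1}$ for $1\le k\le n$.
\end{proposition}

\begin{proof}
Consider the formal series in two variables
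\[
N=\langle u(h),u(g)\rangle,\qquad D=\langle u(h),Lu(g)\rangle,\qquad Z=\langle u(h),Vu(g)\rangle .
\]
By (\ref{EqEigen}) and symmetry, $D+gZ=E(g)N$ and $D+hZ=E(h)N$. Eliminating $Z$ gives
\[
D=\frac{gE(h)-hE(g)}{g-h}\,N=-N\sum_{i,j\ge1}E_{i+j}\,g^ih^j .
\]
We take the coefficient of $g^kh^k$ and use the gap:
\[
\|u_k\|^2\le\langle u_k,Lu_k\rangle=-\sum_{i,j=1}^kE_{i+j}\langle u_{k-i},u_{k-j}\rangle\le\Big(\sum_{j<k}\|u_j\|\Big)^2 .
\]
The claim follows by induction.
\end{proof}

Next we define random variables $M_{t,k}$ by the formal expansion
\begin{equation}\label{EqM}
M_t:=e^{-gA_t+tE(g)}\,u(g)(X_t)=\sum_{k\ge0}M_{t,k}\,g^k .
\end{equation}

\begin{proposition}\label{PrStop}
Let $B$ and $\sigma_t$ be as in Lemma \ref{LeHit}, and let $\tau=t+\sigma_t$ for some $t\ge0$. Then $M_{\tau,k}$ is integrable and $\Ex[M_{\tau,k}\mid X_0]=u_k(X_0)$ for all $k$.
\end{proposition}

\begin{proof}
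All identities are read coefficientwise. The coefficients of $Y_s:=e^{-gA_s+sE(g)}$ are polynomials in $s$ and $A_s$. So they are continuously differentiable in every $L^p$, with $\dot Y_s=(E(g)-gV(X_s))Y_s$. Let $\xi$ be bounded and measurable with respect to the process up to time $s_0$. For $s\ge s_0$ the Markov property gives, with $u=u(g)$,
\[
\Ex[\xi(M_{s+\delta}-M_s)]=\Ex[\xi(Y_{s+\delta}-Y_s)u(X_{s+\delta})]+\Ex[\xi Y_s(P_\delta u-u)(X_s)] .
\]
Thus the continuous function $s\mapsto\Ex[\xi M_s]$ has the right derivative $\Ex[\xi Y_s((E(g)-gV-L)u)(X_s)]=0$. Hence each $M_{s,k}$ is a martingale.

Since $\|A_s\|_p\le s\|V\|_p$, the norm $\|M_{s,k}\|_2$ grows at most polynomially in $s$. By Lemma \ref{LeHit} and the Schwarz inequality, $\sum_j|M_{t+j,k}|\,1_{\{\sigma_t\ge j\}}$ is integrable. It dominates all $M_{\tau\wedge(t+j),k}$, so optional stopping applies.
\end{proof}

The third preparation says that an even Taylor coefficient of $e^{\alpha g}$, for large $|\alpha|$, cannot be cancelled by a moderate analytic factor.

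\begin{lemma}\label{LePos}
Let $\varphi$ be holomorphic near the disc $|g|\le1/32$, with real Taylor coefficients, $\varphi(0)=0$ and $|\varphi|\le s$ on the disc. Let $\alpha\in\R$ and $e^{\alpha g+\varphi(g)}=\sum f_kg^k$. Then for even $n\ge2$
\[
\frac{(\alpha/2)^n}{n!}\le f_n+C^ne^{s/4}.
\]
\end{lemma}

\begin{proof}
Replacing $g$ by $-g$ we may assume $\alpha\ge0$.

Suppose first that $\alpha\ge256(n+s)$. Write $\varphi'=\sum q_kg^k$. Cauchy's estimate gives $|q_k|\le(k+1)32^{k+1}s\le32s\cdot64^k$. We have $f_0=1$ and
\[
(j+1)f_{j+1}=\alpha f_j+\sum_{k=0}^jq_kf_{j-k}.
\]
We claim that $f_{j+1}\ge\alpha f_j/(2j+2)$ for $j<n$. If this holds for all smaller indices, then $0<f_{j-k}\le128^{-k}f_j$ for $0\le k\le j$. The sum above is then at most $64sf_j\le\alpha f_j/2$ in modulus, which proves the claim. Therefore $f_n\ge(\alpha/2)^n/n!$.

Now let $\alpha<256(n+s)$ and $r=1/2000$. By the Schwarz lemma $|\varphi(g)|\le32s|g|$, so $|\alpha g|+|\varphi(g)|\le(n+s)/4$ for $|g|=r$. Hence both $|f_n|$ and $\alpha^n/n!$ are at most $r^{-n}e^{(n+s)/4}$.
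\end{proof}

\begin{proof}[Proof of the first inequality of Theorem \ref{ThGrowth}]
By homogeneity it suffices to show that $b_{2n}\le1$ implies $a_n\le C$. Put
\[
B:=\{x:\ |u_k(x)|\le8^k\text{ for }1\le k\le n\}.
\]
By Proposition \ref{PrWigner} and Chebyshev's inequality, $\mu(B^c)\le\sum_{k\ge1}4^{k-1}64^{-k}=1/60$.

Let $0\le t\le n$ and $\tau=t+\sigma_t$. By (\ref{EqM}), $M_{\tau,n}$ is the coefficient of $g^n$ in $e^{-gA_\tau+\varphi(g)}$, where
\[
\varphi(g)=\tau\sum_{k=1}^nE_kg^k+\log\Big(1+\sum_{k=1}^nu_k(X_\tau)g^k\Big).
\]
For $|g|\le1/32$ the first sum is at most $1/31$ in modulus. Since $X_\tau\in B$, the second is at most $1/3$. So Lemma \ref{LePos} applies with $s=1+\tau$, and almost surely
\[
\frac{(A_\tau/2)^n}{n!}\le M_{\tau,n}+C^ne^{(1+\tau)/4}.
\]
We take expectations. Proposition \ref{PrStop} gives $\Ex M_{\tau,n}=\langle1,u_n\rangle=0$, and Lemma \ref{LeHit} gives $\Ex e^{\tau/4}\le Ce^{n/4}$. Therefore
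\begin{equation}\label{EqStopped}
\|A_{t+\sigma_t}\|_n\le Cn,\qquad 0\le t\le n .
\end{equation}
By stationarity $A_{t+\sigma_t}-A_t$ has the same law as $A_{\sigma_0}$, which is the case $t=0$ of (\ref{EqStopped}). Hence $\|A_t\|_n\le Cn$ for $t\le n$. Cutting a longer interval into pieces of length at most $n$, we obtain $\|A_t\|_n\le C(n+t)$ for all $t$. The same argument applies to every even $k\le n$ in place of $n$. For odd $k$ we use $\|A_t\|_k\le\|A_t\|_{k+1}$.
\end{proof}

\begin{proof}[Proof of the second inequality of Theorem \ref{ThGrowth}]
We assume $a_{2n}\le1$ and show $b_n\le C$. From $x^j\le j!\,8^je^{x/8}$ we get
\[
\Ex A_t^{2k}\le(2k+t)^{2k}\le(2k)!\,10^{2k}e^{t/8},\qquad 1\le k\le n .
\]
Hence the function
\[
w(x):=\sum_{t=1}^\infty\sum_{k=1}^n\frac{e^{-t/4}}{(2k)!\,20^{2k}}\,\Ex[A_t^{2k}\mid X_0=x]
\]
has integral less than $3$. This time we take $B:=\{w\le180\}$. Then $\mu(B^c)\le1/60$, and
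\begin{equation}\label{EqCond}
\Ex[A_t^{2k}\mid X_0=x]\le180\,(2k)!\,20^{2k}e^{t/4},\qquad x\in B,\ t\in\N,\ 0\le k\le n .
\end{equation}
Let $\tau=1+\sigma_1$ be the first positive integer time in $B$. We regard $L^2(B)$ as a subspace of $L^2(\mu)$ and define operators on it by
\[
\langle h,T_{k,t}f\rangle:=\frac{(-1)^k}{k!}\,\Ex\big[\,\overline{h(X_0)}\,A_t^k\,f(X_t);\ \tau=t\,\big].
\]
For unit vectors $f,h\in L^2(B)$, the Schwarz inequality, reversibility and (\ref{EqCond}) give
\[
\Ex\big[|h(X_0)f(X_t)|A_t^{2k}\big]\le180\,(2k)!\,20^{2k}e^{t/4}.
\]
On the other hand
\[
\Ex\big[|h(X_0)f(X_t)|;\ \tau=t\big]\le q^{t-2}.
\]
This is clear for $t=1$. For $t\ge2$ the left side equals $\langle JP_1|h|,(JP_1J)^{t-2}JP_1|f|\rangle$, and Lemma \ref{LeHit} applies. We combine the two bounds by the Schwarz inequality. Since $qe^{1/4}<1/2$, the result is
\[
\|T_{k,t}\|\le C\,40^k\,2^{-t/2},\qquad 0\le k\le n .
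\]
Consequently
\[
\cT(g,z):=\sum_{k=0}^n\sum_{t=1}^\infty g^ke^{tz}\,T_{k,t}
\]
is holomorphic, and bounded by a universal constant, for $|g|<1/80$ and $|z|<1/4$. Splitting the expectation in Proposition \ref{PrStop} according to the value of $\tau$, we obtain
\begin{equation}\label{EqInduced}
\big(1-\cT(g,E(g))\big)\,u(g)|_B=0\pmod{g^{n+1}} .
\end{equation}

The operator $T:=\cT(0,0)$ satisfies $T1_B=1_B$ and
\[
\langle h,Tf\rangle=\langle h,P_1f\rangle+\langle JP_1h,(1-JP_1J)^{-1}JP_1f\rangle .
\]
It is therefore self-adjoint and nonnegative. It preserves the space $\mathcal H_0$ of functions in $L^2(B)$ with integral zero, and there its norm is at most $e^{-1}+e^{-2}/(1-q)<0.6$. For $(z,v)\in\C\times\mathcal H_0$ consider the equation
\[
\Psi(g;z,v):=\big(1-\cT(g,z)\big)(1_B+v)=0 .
\]
It holds at the origin, where the derivative of $\Psi$ with respect to $(z,v)$ is
\[
(z,v)\mapsto-z\eta+(1-T)v,\qquad \eta:=\partial_z\cT(0,0)1_B .
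\]
Here $\|\eta\|\le C$, and $\eta=\Ex[\tau\mid X_0=\cdot\,]\ge1$ on $B$. This linear map onto $L^2(B)$ has a universally bounded inverse: integration over $B$ determines $z$, and then $1-T$ is inverted on $\mathcal H_0$.

Cauchy's estimates for $\Psi$ and the contraction principle now give a universal $r>0$ and a holomorphic solution $(z(g),v(g))$ for $|g|<r$, which vanishes at $g=0$ and satisfies $|z(g)|<1/4$. Since the derivative is invertible, a formal solution without constant term is unique to any given order. Dividing (\ref{EqInduced}) by the scalar series $\mu(B)^{-1}\int_Bu(g)\,\dd\mu$ produces such a solution to order $n$, with first component $E(g)$. Hence $z(g)=E(g)$ modulo $g^{n+1}$, and $|E_k|\le r^{-k}$ for $k\le n$.
\end{proof}

\subsection{The converse of the Kato--Rellich theorem}

\begin{theorem}\label{ThKR}
Let $L$ be a Markovian Hamiltonian and $V$ an interaction. The series $\sum E_kg^k$ has a positive radius of convergence if and only if $V$ is relatively form bounded. More precisely, with a universal constant $C$,
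\[
C^{-1}\kappa\le\sup_{k\ge1}|E_k|^{1/k}\le8\kappa .
\]
\end{theorem}

\begin{proof}
For the first inequality we assume $|E_k|\le1$ for all $k$. Theorem \ref{ThGrowth} gives $\|A_t\|_k\le C(k+t)$ for all $k$ and $t$. Since $(k+t)^k\le k!\,e^{k+t}$, there is a universal $\epsilon_0>0$ with
\begin{equation}\label{EqExpMom}
\Ex e^{2\epsilon_0|A_t|}\le2e^t,\qquad t\ge0 .
\end{equation}
Let $\epsilon=\pm\epsilon_0$, and let $f\in\mathcal D$ be real and bounded with $\|f\|=1$. Put
\[
\Phi(t):=\Ex[f(X_0)e^{\epsilon A_t}f(X_t)],\qquad f_t(x):=\Ex[e^{\epsilon A_t}f(X_t)\mid X_0=x].
\]
Then $\Phi(t)=\langle f,f_t\rangle$. Conditioning on the midpoint and using reversibility gives $\Phi(2t)=\|f_t\|^2\ge\Phi(t)^2$. Hence $\Phi(t)\ge\Phi(2^{-j}t)^{2^j}$ for all $j$.

From $|e^x-1-x|\le x^2e^{|x|}$, the bound $\|A_t\|_4\le t\|V\|_4$ and (\ref{EqExpMom}), we find as $t\searrow0$
\begin{align*}
\Phi(t)&=\langle f,P_tf\rangle+\epsilon\int_0^t\langle P_sf,VP_{t-s}f\rangle\,\dd s+O(t^2)\\
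&=1+t\Big(\epsilon\int Vf^2\,\dd\mu-\cE(f)\Big)+o(t).
\end{align*}
Letting $j\to\infty$ we conclude that, for every $t>0$,
\[
\exp\Big\{t\Big(\epsilon\int Vf^2\,\dd\mu-\cE(f)\Big)\Big\}\le\Phi(t)\le2\|f\|_\infty^2\,e^t .
\]
As $t\to\infty$ this yields $\epsilon\int Vf^2\,\dd\mu\le\cE(f)+1$ for both signs of $\epsilon$. Thus $\kappa\le1/\epsilon_0$.

The second inequality is the classical direction, and we include the short argument. Polarization and truncation give $|\int Vfh\,\dd\mu|\le\kappa\|f\|_\cE\|h\|_\cE$ for real $f,h\in\mathcal D\cap L^{\infty-}$. Let $x_k=\|u_k\|_\cE$. Then $x_0=1$, $|E_k|\le\kappa x_{k-1}$, and $x_k^2\le2\cE(u_k)$ for $k\ge1$. Pairing (\ref{EqRec}) with $u_k$ gives
\[
x_k\le2\kappa\sum_{j=0}^{k-1}x_jx_{k-1-j}.
\]
Comparison with the Catalan numbers shows $x_k\le(8\kappa)^k$, and so $|E_k|\le(8\kappa)^k$.
\end{proof}

\begin{remark}
If $\kappa<\infty$, then for small real $g$ the sum of the series is the ground state energy of the form sum $L+gV$ \cite[Sect.~VII.4]{Ka76}. So under our hypotheses the series cannot converge to a wrong value for small $g$.
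\end{remark}

\begin{remark}
None of the three structural assumptions can simply be dropped.

\emph{Linearity in $g$.} For $-\dd^2/\dd x^2+x^2-1+g(2x^3-2x)+g^2x^4$ all coefficients of the ground state series vanish \cite{HeSi78}.

\emph{Positivity.} For the diagonal matrices $H_0=\mathrm{diag}(k)$ and $V=\mathrm{diag}(k^2)$, $k\ge0$, the series vanishes although $V$ is not form bounded. We make no claim for fermions or for magnetic fields.

\emph{The ground state.} Perturb $-\triangle+x_1^2+2x_2^2$ on $\R^2$ by $V=\min(x_1^{-2},x_2^8)$. A normalized bump at $(0,R)$, of width $1/R$ in $x_1$ and $1$ in $x_2$, has unperturbed energy of order $R^2$ and mean potential of order $R^5$. So $V$ is not form bounded. By Hardy's inequality it is form bounded on functions odd in $x_1$, and the series for the lowest odd eigenvalue converges.
\end{remark}

\begin{example}
In Example \ref{ExSchr} let $W$ itself be in the Kato class, for instance a many-body Coulomb potential. Then $\Omega$ decays exponentially \cite{Si82}, so every real polynomial is an interaction. Translating a test function shows that no nonconstant polynomial is relatively form bounded. The ground state series therefore diverges for every nonconstant polynomial. The Stark effect is the case of degree one.
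\end{example}

\begin{example}
In Example \ref{ExGauss} let $V$ be a real polynomial of exact degree $p\ge3$ in the Gaussian field, with coefficients of arbitrary signs. This includes all anharmonic oscillators and the spatially cut off $P(\phi)_2$ interactions. If $V_p$ is the top chaos component of $V$, then that of $A_1$ has squared norm $\int_0^1\!\int_0^1\langle V_p,P_{|s-t|}V_p\rangle\,\dd s\,\dd t>0$. A Gaussian polynomial of exact degree $p$ has tails bounded below by $\exp(-c\lambda^{2/p})$ for large $\lambda$ \cite[Thm.~6.12]{Ja97}. Hence $\|A_1\|_n\ge c'n^{p/2}$, and Theorem \ref{ThGrowth} gives, for some $c''>0$,
\[
|E_k|\ge(c'')^k\,(k!)^{p/2-1}\qquad\text{for infinitely many }k .
\]
This is the Bender--Wu rate up to exponential factors.
\end{example}

\section{THE PROPAGATOR}\label{SeProp}

We now perturb the free particle. Let $V$ be a real continuous function on $\R^d$ which is bounded below. For $g\ge0$ the operator $H(g)=-\frac12\triangle+gV$ is essentially self-adjoint on $C_0^\infty(\R^d)$. From here on constants may depend on the data.

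\begin{definition}
We call $V$ \emph{oscillator bounded} if, for some $C$ and all real $f\in C_0^\infty(\R^d)$,
\begin{equation}\label{EqOsc}
\Big|\int Vf^2\,\dd x\Big|\le C\int\big(|\nabla f|^2+(1+|x|^2)f^2\big)\,\dd x .
\end{equation}
\end{definition}

This implies that the average of $V$ over the unit ball around $x$ is $O(|x|^2)$.

\subsection{Imaginary time}

For $\re z\ge0$, $z\ne0$, let $p_z(x,y)=(2\pi z)^{-d/2}e^{-|x-y|^2/2z}$. Let $\Ex_{x,y}$ be the expectation for the Brownian bridge $Y$ from $y$ to $x$ in unit time, and put $A=\int_0^1V(Y_s)\,\dd s$.

\begin{proposition}\label{PrEuclid}
Let $V\ge0$. Suppose that for some $\epsilon>0$ and some nonzero positive measures $\nu_0,\nu_1$ on $\R^d$
\[
K:=\iint p_1(x,y)\,\Ex_{x,y}\big[e^{\epsilon A}\big]\,\dd\nu_0(y)\,\dd\nu_1(x)<\infty .
\]
Then $V$ is oscillator bounded.
\end{proposition}

\begin{proof}
Both functions $\int p_{1/3}(\cdot,y)\,\dd\nu_i(y)$ dominate a Gaussian $\chi(x)=ce^{-C|x|^2}$. Let $U\in C_0^\infty$ with $0\le U\le V$, and let $w_t=e^{t(\triangle/2+\epsilon U)}\chi$. This function is smooth and strictly positive. We drop the potential on the first and last third of the time interval and replace it by $U$ on the middle third. The Feynman--Kac formula then gives $\int\chi w_{1/3}\le K$.

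Let $f\in C_0^\infty$ be real with $\int f^2=1$. As in \cite{CaMa99},
\begin{align*}
\frac{\dd}{\dd t}\int f^2\log w_t&=\int\Big(\frac12f^2|\nabla\log w_t|^2-f\,\nabla f\cdot\nabla\log w_t+\epsilon Uf^2\Big)\\
&\ge\epsilon\int Uf^2-\frac12\int|\nabla f|^2 .
\end{align*}
Jensen's inequality gives $\int f^2\log(\chi w_{1/3}/f^2)\le\log K$. Integrating in $t$ we therefore obtain
\[
\frac\epsilon3\int Uf^2-\frac16\int|\nabla f|^2\le\int f^2\log\frac{w_{1/3}}{\chi}\le\log K+\int f^2\log f^2-2\int f^2\log\chi .
\]
By the logarithmic Sobolev inequality \cite[Thm.~8.14]{LiLo01}, $\int f^2\log f^2\le\int|\nabla f|^2$. This proves (\ref{EqOsc}) for $U$, with a constant independent of $U$. Now let $U$ approach $V$ on the support of $f$.
\end{proof}

\subsection{Real time}

Fix nonzero nonnegative functions $\phi,\psi\in L^2(\R^d)$, and consider the transition amplitude
\begin{equation}\label{EqAmp}
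F(t,g):=\langle\phi,e^{-itH(g)}\psi\rangle,\qquad g\ge0 .
\end{equation}
By Trotter's formula it is the limit of Feynman's time-sliced integrals. We say that $F(t,\cdot)$ is \emph{analytic at $0$} if on some interval $[0,r]$ it is the sum of a convergent power series.

\begin{theorem}\label{ThReal}
If $V$ is not oscillator bounded, then the set of real $t$ for which $F(t,\cdot)$ is analytic at $0$ has Lebesgue measure zero.
\end{theorem}

\begin{proof}
Adding a constant to $V$ multiplies $F$ by an entire function of $g$ without zeros, so we assume $V\ge0$. Then $F$ is defined and bounded for $\im t\le0$ and $g\ge0$, and holomorphic for $\im t<0$. It is jointly continuous because the operators $H(g)$ have a common core.

Let $S_j$ be the set of real $t$ such that the restriction of $F(t,\cdot)$ to $[0,1/j]$ has a holomorphic extension to $|g|<3/j$ bounded by $j$. These sets are closed by Montel's theorem, and their union is the set in question. Suppose that some $S_j$ has positive measure. Consider the Chebyshev coefficients
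\[
\gamma_k(t):=\frac2\pi\int_0^\pi F\Big(t,\frac{1+\cos\theta}{2j}\Big)\cos k\theta\,\dd\theta .
\]
They are holomorphic in the lower half plane, continuous up to the boundary, and bounded uniformly in $k$. For $t\in S_j$ we put $\zeta=e^{i\theta}$ and move the contour to $|\zeta|=4$ and $|\zeta|=1/4$. This gives $|\gamma_k(t)|\le2j\,4^{-k}$. The Poisson--Jensen inequality
\[
\log|\gamma_k(-i)|\le\int_\R\log|\gamma_k(t)|\,\frac{\dd t}{\pi(1+t^2)}
\]
now yields $|\gamma_k(-i)|\le C4^{-\omega k}$, where $\omega=\int_{S_j}\dd t/\pi(1+t^2)>0$. Hence the Chebyshev series of $F(-i,\cdot)$ converges in an ellipse with foci $0$ and $1/j$. In particular $F(-i,\cdot)$ is analytic at $0$.

By the Feynman--Kac formula
\[
F(-i,g)=\iint\phi(x)\,p_1(x,y)\,\Ex_{x,y}\big[e^{-gA}\big]\,\psi(y)\,\dd x\,\dd y .
\]
This is the Laplace transform of a finite positive measure on $[0,\infty)$. By monotone convergence the moments of that measure are the moduli of the derivatives at $g=0$, so they are at most $C^{n+1}n!$. The measure thus has an exponential moment, and Proposition \ref{PrEuclid} shows that $V$ is oscillator bounded.
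\end{proof}

\begin{remark}
For $V=|x|^2$ and $\phi,\psi\in C_0^\infty$, Mehler's formula shows that $F(t,\cdot)$ is analytic at $0$ for every $t$. So the quadratic weight in (\ref{EqOsc}) is optimal. We do not claim that (\ref{EqOsc}) is sufficient for analyticity in real time.
\end{remark}

\subsection{Convergence of the Dyson series}

Theorem \ref{ThReal} leaves open the possibility that the real-time series converges to something other than $F$. We show that, under a mild uniformity in time, this requires exponential growth.

Let $V\ge0$ with $\log(1+V(x))=o(|x|)$, and fix $x,y\in\R^d$. The formal expansion of the kernel of $e^{-zH(g)}$ is $p_z(x,y)\sum(-g)^nc_n(z)$, where for $\re z>0$
\[
c_n(z):=\frac{z^n}{p_z(x,y)}\int\limits_{0<s_1<\dots<s_n<1}\ \int\limits_{\R^{dn}}\prod_{j=0}^np_{z(s_{j+1}-s_j)}(x_{j+1},x_j)\prod_{j=1}^nV(x_j)\,\dd x_j\,\dd s_j .
\]
Here $s_0=0$, $s_{n+1}=1$, $x_0=y$ and $x_{n+1}=x$. These functions are holomorphic, and their boundary values at $z=it$ are the coefficients of the Dyson series.

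\begin{theorem}\label{ThGap}
Let $V\ge0$ and $\log(1+V(x))=o(|x|)$. Suppose that the $c_n$ extend continuously to $\re z\ge0$ and that, for some $M,N\ge1$,
\begin{equation}\label{EqUnif}
|c_n(it)|\le\big(M\,|1+it|^N\big)^n,\qquad t\in\R,\ n\ge1 .
\end{equation}
Then $V$ is oscillator bounded.
\end{theorem}

\begin{proof}
Put $\beta=|z|^2/\re z$. Then $|p_{sz}|=(|z|/\re z)^{d/2}p_{s\beta}$ for $s>0$. By Jensen's inequality
\[
|c_n(z)|\le\frac{|z|^n}{n!}\Big(\frac{|z|}{\re z}\Big)^{nd/2}\sup_{0\le s\le1}\Ex\,V\Big(sx+(1-s)y+\sqrt{\beta s(1-s)}\,G\Big)^n,
\]
where $G$ is a standard Gaussian vector. Fix $n$ and $\delta>0$. Since $V\le C_\epsilon e^{\epsilon|\cdot|}$ for every $\epsilon>0$, the supremum is at most $C_{n,\delta}\,e^{\delta\beta}$. So for large $R$ the subharmonic function
\[
v(z):=\log|c_n(z)|-n\log\big(M|1+z|^N\big)
\]
satisfies $v(z)\le2\delta R^2/\re z$ in the triangle with vertices $\pm iR$ and $R$. By (\ref{EqUnif}) its upper limit is at most $0$ at each point of the vertical side, including the end points.

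The harmonic function $h(z)=\re[(z-iR)^{-1}+(z+iR)^{-1}]$ is positive in the triangle, and $h(z)\ge1/(2\re z)$ on the two slanted sides. The maximum principle gives $v\le4\delta R^2h$, and so $v(1)\le8\delta$. As $\delta$ is arbitrary,
\[
\frac1{n!}\,\Ex_{x,y}[A^n]=c_n(1)\le(2^NM)^n\qquad\text{for all }n\ge1 .
\]
Now apply Proposition \ref{PrEuclid} with point masses at $y$ and $x$.
\end{proof}

\section{A SPECIAL CASE: EXPONENTIAL POTENTIALS}\label{SeExp}

We finally apply these results to the potentials of \cite{KSW98},
\begin{equation}\label{EqLaplace}
V(x)=\int_{\R^d}e^{\alpha\cdot x}\,\dd m(\alpha),
\end{equation}
where $m$ is a complex measure and $\int e^{c|\alpha|}\,\dd|m|<\infty$ for all $c$. The kernel constructed there is
\begin{align}
K_g(t,x,y)&=p_{it}(x,y)\sum_{n=0}^\infty\frac{(-igt)^n}{n!}\int_{[0,1]^n}\dd^ns\int_{\R^{dn}}\prod_{j=1}^n\dd m(\alpha_j)\label{EqKSW}\\
&\quad\times\exp\Big\{\frac{it}2\sum_{j,k}\alpha_j\cdot\alpha_k\,(s_j\wedge s_k-s_js_k)+\sum_j\alpha_j\cdot\big(s_jx+(1-s_j)y\big)\Big\}.\nonumber
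\end{align}
The double sum contributes a factor of modulus one. So the series converges locally uniformly for $t>0$, $x,y\in\R^d$ and $g\in\C$, and it is entire in $g$.

\begin{remark}
For $V=e^{\epsilon x_1}$, Gaussian integration identifies the $n$-th term of the sum in (\ref{EqKSW}) with $(-g)^nc_n(it)$. These coefficients satisfy (\ref{EqUnif}) with $N=1$, although $V$ is not oscillator bounded. Thus $o(|x|)$ in Theorem \ref{ThGap} cannot be replaced by $\epsilon|x|+O(1)$, however small $\epsilon$ is.
\end{remark}

\begin{theorem}\label{ThExp}
Let $V$ in (\ref{EqLaplace}) be real and nonconstant, with $m$ positive or compactly supported.
\begin{enumerate}
\item If $m$ has compact support, the ground state series of $-\frac12\triangle+\frac12|x|^2+gV$ diverges. If $m$ is also positive, there are $c,C>0$ such that $|E_k|\le e^{Ck^2}$ for all $k$ and $|E_k|\ge e^{ck^2}$ for infinitely many $k$.
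\item Let $V$ be bounded below, and let $\phi,\psi\in C_0^\infty(\R^d)$ be nonnegative and nonzero. Then for almost every $(t,g)\in(0,\infty)^2$
\[
\iint\phi(x)K_g(t,x,y)\psi(y)\,\dd x\,\dd y\ \neq\ \langle\phi,e^{-itH(g)}\psi\rangle .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that (\ref{EqOsc}) fails. Otherwise, for a fixed real nonzero $f\in C_0^\infty$, the function
\[
U(x):=\int V(x+y)f(y)^2\,\dd y=\int e^{\alpha\cdot x}\rho(\alpha)\,\dd m(\alpha),\qquad\rho(\alpha):=\int e^{\alpha\cdot y}f(y)^2\,\dd y>0,
\]
would be $O(|x|^2)$. If $m$ is positive, this forces $m$ to be concentrated at $0$. If $m$ has compact support, then for each $e\in\R^d$ the entire function $z\mapsto U(ze)$ is of exponential type, bounded on the imaginary axis and $O(|z|^2)$ on the real axis. By the Phragm\'en--Lindel\"of theorem in each quadrant it is a polynomial, and hence constant. So $U$ is constant and again $m$ is concentrated at $0$. In both cases $V$ is constant, a contradiction.

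1. The measure $\mu$ is Gaussian, so $\|V\|_k\le e^{Ck}$ and $V$ is an interaction. Theorem \ref{ThKR} gives divergence. Moreover $a_n\le e^{Cn}$, so Theorem \ref{ThGrowth} gives the upper bound. If $m$ is positive, we apply Jensen's inequality to its restriction to a small ball of positive mass away from $0$. This gives $V(x)\ge c\,e^{\alpha_0\cdot x}$ with $\alpha_0\ne0$. A second application gives $A_1\ge c\exp\int_0^1\alpha_0\cdot X_s\,\dd s$, where the exponent is a nondegenerate Gaussian variable. Hence $a_n\ge e^{cn}$ for large $n$, and Theorem \ref{ThGrowth} gives the lower bound.

2. Call the left side $G(t,g)$. By Theorem \ref{ThReal} and Fubini's theorem it suffices to prove the following: if $F(t,g)=G(t,g)$ for a set of $g>0$ of positive measure, then $F(t,\cdot)$ is analytic at $0$. After multiplying both functions by $e^{-igtc}$ we may assume that $F$ belongs to a potential $V\ge0$ and that $G(t,\cdot)$ is entire. The time-sliced amplitudes
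\[
F_n(g):=\big\langle\phi,\big(e^{it\triangle/2n}e^{-itgV/n}\big)^n\psi\big\rangle
\]
are holomorphic for $\im g<0$, continuous up to the boundary and uniformly bounded. For $g\ge0$ they converge to $F(t,g)$. A weak-$*$ limit point in $L^\infty(\R)$ is the boundary value of a bounded holomorphic function in the lower half plane, and it equals $F(t,\cdot)$ almost everywhere on $(0,\infty)$. By Privalov's uniqueness theorem \cite{Ko98}, holomorphic functions with equal nontangential limits on a set of positive measure coincide. So this function is $G(t,\cdot)$, and by continuity $F(t,g)=G(t,g)$ for all $g\ge0$.
\end{proof}

\begin{example}
Part 2 covers the Morse potential $e^{-2ax}-2\gamma e^{-ax}$ with $a\neq0$, the potentials $e^{ax}$, $\cosh ax$ and $e^{a^2x^2}$, and the Toda chain. This does not conflict with the theorem of \cite{KSW98} that (\ref{EqKSW}) solves the Schr\"odinger equation pointwise, since such solutions are not unique without conditions at infinity. It shows that analyticity in $g$ is a property of that particular solution. For these potentials the unitary propagator is singular at $g=0$, as Dyson's argument predicts.
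\end{example}

\end{document}
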